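\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\E{\mathcal E}
\def\A{\mathcal A}
\def\p{\partial}
\def\e{\varepsilon}
\def\O{\Omega}
\def\tO{\tilde\Omega}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Dive}{Div}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\supp}{supp}

\title[Neo-Hookean minimizers in domains containing the axis]{On the existence of minimizers for the neo-Hookean energy in domains containing the axis of symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
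Let $\O\subset\R^3$ be an axisymmetric domain which may meet its axis. We prove that the energy $\int_\O|Du|^2+H(\det Du)$ has a minimizer among all axisymmetric deformations without cavitation whenever $\int_0^1\log(1+H)\,dt=\infty$, and also in the incompressible case. Henao and Rodiac had obtained minimizers for domains away from the axis. Without any symmetry, we show that weak limits of homeomorphisms with bounded energy satisfy the divergence identities whenever $\int_0^1H^{1/4}t^{-1/2}dt=\infty$. This weakens the hypothesis $H\geq t^{-2}$ of Dole\v{z}alov\'a--Hencl--Mal\'y and Kalayanamit. Finally, we prove that each condition is necessary for the corresponding compactness property. In particular, no power law for $H$ makes the whole class without cavitation weakly compact at bounded energy.
\end{abstract}

\maketitle

\section{Introduction}

A neo-Hookean body $\O\subset\R^3$ deformed by a map $u$ stores the energy
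\begin{equation}\label{E}
E(u)=\int_\O|Du|^2+H(\det Du).
\end{equation}
Throughout the paper $H:(0,\infty)\to[0,\infty)$ is convex and
\begin{equation}\label{propH}
\lim_{t\to\infty}\frac{H(t)}{t}=\lim_{t\to0}H(t)=+\infty .
\end{equation}
This energy bounds $\cof Du$ only in $L^1$, and so it lies outside the existence theories of Ball \cite{Ball} and M\"uller--Spector \cite{MS}.

We consider the pure displacement problem, with cavitation excluded both inside the body and at its boundary. Let $\O\Subset\tO$ be smooth bounded domains and let $g$ be an orientation-preserving $C^1$ diffeomorphism of the closure of $\tO$ onto its image. We set
\begin{multline*}
\A:=\{u\in W^{1,2}\cap L^\infty(\tO,\R^3);\ u=g\text{ in }\tO\setminus\O,\ \det Du>0\text{ a.e.},\\ u\text{ is one-to-one a.e.},\ E(u)<\infty\}.
\end{multline*}

\begin{definition}
We denote by $\A_{ncb}$ the set of $u\in\A$ which satisfy the \emph{divergence identities}
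\begin{equation}\label{divid}
\E_u(\phi,G):=\int_{\tO}G(u)\cdot(\cof Du\,\nabla\phi)+\phi\,(\dive G)(u)\det Du=0
\end{equation}
for all $\phi\in C_c^\infty(\tO)$ and $G\in C^\infty(\R^3,\R^3)$. We denote by $\mathcal H$ the set of maps in $\A_{ncb}$ which are continuous and injective. If $\O$, $\tO$ and $g$ are axisymmetric, $\A_{ncb}^{axi}$ is the set of axisymmetric maps in $\A_{ncb}$.
\end{definition}

The class $\A_{ncb}$ is that of \cite[Section 5]{HR}; it is called $\A^r$ in \cite{BHMR2,BHMR4}. Its elements satisfy condition (INV) of \cite{MS,CDL} and have a $W^{1,1}$ inverse, see \cite[Lemma 2.1]{K}. The class $\mathcal H$ contains the homeomorphisms in $\A$ which satisfy Lusin's condition (N), see \cite{HMC}. The obstacle to the direct method is the \emph{dipole} of Conti--De Lellis \cite{CDL}: for some $H$, a sequence in $\mathcal H$ with bounded energy can have a weak limit which violates \eqref{divid}.

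Henao--Rodiac \cite[Theorem 1.1]{HR} proved that the cofactors of an axisymmetric minimizing sequence converge weakly in $L^1$ away from the axis. They deduced that minimizers exist if $\O$ is at a positive distance from the axis. Two approaches have since been used for other domains.

Barchiesi--Henao--Mora-Corral--Rodiac \cite{BHMR1,BHMR3} minimize $E(u)+2\|D^su^{-1}\|$ in a larger class of maps with $BV$ inverse. This gives a minimizer of $E$ in $\A_{ncb}^{axi}$ provided their minimizer satisfies \eqref{divid}, which they conjecture in \cite{BHMR2}. In \cite{BHMR4} they exhibit a Lavrentiev gap between $\A_{ncb}^{axi}$ and its weak closure.

Dole\v{z}alov\'a--Hencl--Mal\'y \cite{DHM} proved that weak limits of \emph{homeomorphisms} with bounded energy satisfy (INV) if $H$ is doubling and $H(t)\geq t^{-2}$. They gave counterexamples for $t^{-a}$ with $a<2$. Minimizers in the weak closure of homeomorphisms were obtained in \cite{DHMo,K}, and Kalayanamit \cite{K} showed that under the hypotheses of \cite{DHM} they satisfy \eqref{divid}. These maps are not known to minimize $E$ in $\A_{ncb}$.

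This leads to the following question:
\[
\text{For which $H$ does the direct method apply in $\A_{ncb}^{axi}$, when $\O$ meets the axis?}
\]
We answer it completely, together with its analogue for $\mathcal H$. The answers are given by the conditions
\begin{gather}
\int_0^1\log(1+H(t))\,dt=+\infty,\tag{$H_2$}\label{H2}\\
\int_0^1\frac{H(t)^{1/4}}{t^{1/2}}\,dt=+\infty.\tag{$H_3$}\label{H3}
\end{gather}
The first implies the second. Our main result is the following, where $O_z$ is the axis.

\begin{theorem}\label{main}
Let $\O$, $\tO$ and $g$ be axisymmetric, with no restriction on the position of $\O$ with respect to $O_z$. Assume \eqref{H2}. Then the sets $\{u\in\A_{ncb}^{axi};\,E(u)\leq C\}$ are weakly compact in $W^{1,2}$, and their elements are continuous and injective outside $O_z$. The energy $E$ has a minimizer in $\A_{ncb}^{axi}$. Moreover, every minimizing sequence has a subsequence which converges strongly in $W^{1,2}$ to a minimizer $u$, so that
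\[
\cof Du_n\to\cof Du\quad\text{strongly in }L^1(\O).
\]
\end{theorem}

Condition \eqref{H2} is strong: the model case is $H(t)=e^{1/t}$ near $0$. It nevertheless covers the classical incompressible neo-Hookean material, which is the case $I=\{1\}$ below, and materials with a limit of compression.

\begin{corollary}\label{incomp}
Let the data be axisymmetric, let $H$ satisfy only \eqref{propH}, and let $I$ be a closed interval with $\inf I>0$. If the set $\{u\in\A_{ncb}^{axi};\,\det Du\in I\text{ a.e.}\}$ is not empty, then $E$ attains its infimum on it.
\end{corollary}

Our second result needs no symmetry. Let $\overline{\mathcal H}$ be the weak closure of $\{u\in\mathcal H;\,E(u)\leq E(g)\}$.

\begin{theorem}\label{homeo}
Assume \eqref{H3}. Then every weak $W^{1,2}$ limit of a sequence in $\mathcal H$ with bounded energy belongs to $\A_{ncb}$. The energy $E$ has a minimizer in $\overline{\mathcal H}$, and every such minimizer belongs to $\A_{ncb}$.
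\end{theorem}

No doubling condition is required, and $H(t)=t^{-2}|\log t|^{-b}$ near $0$ is allowed exactly when $b\leq4$. Neither condition can be weakened.

\begin{theorem}\label{sharp}
\begin{itemize}
\item[i)] Let the data be axisymmetric, with $\O\cap O_z\neq\emptyset$. If \eqref{H2} fails, there is a sequence in $\A_{ncb}^{axi}$ with bounded energy whose weak limit is not in $\A_{ncb}$.
\item[ii)] Let the data be arbitrary. If \eqref{H3} fails, there is a sequence in $\mathcal H$ with bounded energy whose weak limit is not in $\A_{ncb}$.
\end{itemize}
\end{theorem}

Part i) applies to $H(t)=t^{-a}+t^2$ for \emph{every} $a>0$. Thus the exponent $2$ of \cite{DHM} is specific to homeomorphisms, and $\A_{ncb}$ has a second mechanism for the loss of compactness. The sequences in Theorem \ref{sharp} are not claimed to be minimizing. We do not decide whether the infimum in $\A_{ncb}^{axi}$ is attained when \eqref{H2} fails, for instance for logarithmic or power laws. Nor do we treat the class $\A_{nc}^{axi}$ of \cite{HR}, which allows cavitation at the points of $\p\O\cap O_z$.

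The idea of the proofs is that a dipole cannot form unless a whole surface of the body is collapsed. For limits of homeomorphisms the surface is collapsed to a point. In $\A_{ncb}^{axi}$ it may instead be collapsed to a circle. Condition $(H_k)$ says precisely that collapsing a surface to a set of codimension $k$ costs infinite energy.

Several ingredients have antecedents. Lemma \ref{collapse} i) is a capacity estimate in the spirit of \cite{KM}. Proposition \ref{inj} follows the planar theory of \cite{IS,IOPR}, which covers Jacobians bounded from below. In Section \ref{sechomeo}, closing up small spherical caps is an idea of \cite{DHM}, and the reduction to atoms follows Lions \cite{Lions}. The construction for Theorem \ref{sharp} i) is inspired by the planar example of De Philippis--Pratelli \cite{DPP}, in which two parts of a body cross without violating (INV).

Section 2 fixes the notation and Section 3 proves Theorem \ref{main} and its corollary. Sections 4 and 5 prove Theorems \ref{homeo} and \ref{sharp}. The Appendix collects formulas in cylindrical coordinates.

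\section{Notations and Definitions}

We write $\O'=g(\O)$ and $\tO'=g(\tO)$. Cylindrical coordinates are $(r,\theta,z)$ in the reference configuration and $(R,\theta,Z)$ in the deformed one. A map is \emph{axisymmetric} if $u=v_1(r,z)e_r+v_2(r,z)e_z$ with $v_1\geq0$. We call $v$ its \emph{section}. It is defined on the connected open set
\[
D:=\{(r,z);\ r>0,\ (r,0,z)\in\tO\}.
\]
We let $\mathbb H:=\{(R,Z);\,R>0\}$. The letters $c,C$ denote positive constants which may change from line to line.

\begin{definition}
Let $u=g$ and $J=\det Dg$ in $\tO\setminus\O$, with $J\in L^1(\tO)$ and $J>0$ a.e. We say that $(u,J)$ \emph{fills} if
\begin{equation}\label{fill}
\int_\O\psi(u)J\,dx=\int_{\O'}\psi\,dy\quad\text{for all }\psi\in C_c^\infty(\R^3).
\end{equation}
We say that $u$ fills if $(u,\det Du)$ does.
\end{definition}

Identity \eqref{fill} is an equality of measures. It therefore holds for every nonnegative or integrable Borel function $\psi$. It also holds with $\tO,\tO'$ in place of $\O,\O'$, and it implies $u\in\O'$ a.e.\ in $\O$.

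\section{Proof of Theorem \ref{main}}

We begin with two lemmas which use no symmetry.

\begin{lemma}\label{limit}
Every $u\in\A_{ncb}$ fills. If $(u_n)_n\subset\A_{ncb}$ has bounded energy then, for a subsequence,
\[
u_n\rightharpoonup u\text{ in }W^{1,2},\qquad u_n\to u\text{ a.e.},\qquad\det Du_n\rightharpoonup J\text{ in }L^1,
\]
where $(u,J)$ fills and $\int_\O H(J)\leq\liminf\int_\O H(\det Du_n)$. If $J=\det Du$, then $u\in\A$ and $E(u)\leq\liminf E(u_n)$.
\end{lemma}

\begin{proof}
Take $\phi=1$ near $\overline\O$ and $\dive G=\psi$. Then $\E_u(\phi,G)-\E_g(\phi,G)=0$ is \eqref{fill}. In particular the $u_n$ are uniformly bounded. By \eqref{propH} their Jacobians are equi-integrable, which gives the three convergences. The inequality follows from convexity, with $H(0):=+\infty$, and it forces $J>0$ a.e. By Egorov's theorem \eqref{fill} passes to the limit. If $J=\det Du$, then \eqref{fill} and the area formula show that $u$ is one-to-one a.e.
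\end{proof}

\begin{lemma}\label{collapse}
Let $k\in\{2,3\}$ and $c>0$.
\begin{itemize}
\item[i)] If $(H_k)$ holds, there are no measurable functions $\rho,p\geq0$ and $J>0$ on $\tO$ such that $\int_{\tO}p^2+H(J)<\infty$ and, for all small $t>0$,
\begin{equation}\label{pinch}
\int_{\{t/2<\rho<t\}}p\geq ct,\qquad\int_{\{\rho<t\}}J\leq\frac{t^k}{c}.
\end{equation}
\item[ii)] If $(H_k)$ fails, there is a concave $P\in C([0,1])\cap C^1((0,1])$ with $P(0)=0$, $P(1)\leq1$ and $P'>0$, such that $j:=P^{k-1}P'$ is bounded and
\[
\int_0^1(P')^2+H(cj)<\infty .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\tau_0$ such that $H$ is decreasing and $H\geq1$ on $(0,\tau_0]$. The function $\Phi(\tau)=(\tau/\sqrt{H(\tau)})^{1/(k-1)}$ is an increasing homeomorphism of $(0,\tau_0]$ onto some interval $(0,t_0]$. Let $\tau(t)$ be its inverse, so that $\sqrt{H(\tau(t))}=\tau(t)t^{1-k}$. By Fubini's theorem,
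\[
I_k:=\int_0^{t_0}\tau(t)t^{1-k}dt=\int_0^{\tau_0}\int_{\Phi(\sigma)}^{t_0}t^{1-k}\,dt\,d\sigma .
\]
The inner integral is $\frac12\log H(\sigma)+\log(t_0/\sigma)$ if $k=2$, and $H(\sigma)^{1/4}\sigma^{-1/2}-1/t_0$ if $k=3$. Hence $(H_k)$ is equivalent to $I_k=\infty$.

i) Suppose that such functions exist. Let $A=\{t/2<\rho<t\}$ and $\tau=\tau(t)$. If $|A|\leq t^k/(c\tau)$, then
\[
\int_Ap^2\geq\frac{c^2t^2}{|A|}\geq c^3\tau t^{2-k}.
\]
Otherwise the mean of $J$ on $A$ is less than $\tau$, and Jensen's inequality gives
\[
\int_AH(J)\geq|A|H(\tau)\geq c^{-1}\tau t^{2-k}.
\]
Now $\int_{t/2}^t\tau(s)s^{1-k}ds\leq2\tau(t)t^{2-k}$. Summing over small $t=2^{-i}$ we find $I_k<\infty$, a contradiction.

ii) Condition $(H_k)$ is unchanged when $H$ is replaced by $H(c\,\cdot)$, so we may take $c=1$. Near $0$, let $P$ be the inverse of $t\mapsto\int_0^tH(\tau(s))^{-1/2}ds$. Then $P'=\sqrt{H(\tau(P))}$ is decreasing and $j=\tau(P)$. For small $d_0$,
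\[
\int_0^{d_0}(P')^2+H(j)=2\int_0^{P(d_0)}\sqrt{H(\tau(t))}\,dt\leq2I_k<\infty .
\]
We take $P(d_0)<1$ and continue $P$ to $[0,1]$ as a concave $C^1$ function with $P'>0$ and $P(1)\leq1$.
\end{proof}

In the rest of this section the data are axisymmetric. Let $u\in\A$ be an axisymmetric map which fills. By \eqref{cyl}, its section satisfies $v\in W^{1,2}_{\rm loc}(D)$, with $v_1>0$ and $\det Dv>0$ a.e. A planar $W^{1,2}_{\rm loc}$ map whose Jacobian is positive a.e.\ has a continuous representative \cite{VG}, and we always use it. Let $V\Subset D$ be open and let $\psi$ be continuous, with support in a disc centered at $Y$ and disjoint from $v(\p V)$. Mollifying $v$ gives
\begin{equation}\label{deg}
\int_V\psi(v)\det Dv=\deg(v,V,Y)\int_{\R^2}\psi .
\end{equation}
On the other hand, \eqref{fill} applied to $\psi(R,Z)/R$ gives
\begin{equation}\label{once}
\int_D\psi(v)\det Dv\leq\int_{\mathbb H}\psi\quad\text{for all }\psi\geq0 .
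\end{equation}

\begin{proposition}\label{inj}
Assume \eqref{H2}. If $u\in\A$ is axisymmetric and fills, then its section is injective and takes values in $\mathbb H$.
\end{proposition}

\begin{proof}
Suppose that $v$ is equal to a constant $Y$ on a continuum which is not a point. Passing to a subcontinuum, we may assume that it lies in a closed square $Q\subset D$ with sides parallel to the axes. Its projection on one of the axes contains an interval. The function $\rho=|v-Y|$ is continuous, and positive a.e.\ because $\det Dv>0$ a.e. Hence there are $t_1>0$ and a subinterval $I$ such that, on every segment of $Q$ lying over a point of $I$, the function $\rho$ takes both values $0$ and $t_1$. It is absolutely continuous on almost all these segments. Therefore
\[
\int_{Q\cap\{t/2<\rho<t\}}|Dv|\,dr\,dz\geq\frac{|I|\,t}{2}\quad\text{for }t<t_1 .
\]
We view $\rho$ as a function on $\tO$. Then the first inequality in \eqref{pinch} holds with $p=|Du|$. The second holds with $J=\det Du$ and $k=2$ by \eqref{fill}, since the $t$-neighborhood of a circle or a point has volume at most $Ct^2$. This contradicts Lemma \ref{collapse}.

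Thus the compact subsets of each fiber of $v$ are totally disconnected. It follows that every $X\in D$ has arbitrarily small open neighborhoods $V$ with $v(X)\notin v(\p V)$. Taking $\psi\geq0$ with $\psi(v(X))>0$ in \eqref{deg}, we see that $\deg(v,V,v(X))\geq1$. So $\int_V\psi(v)\det Dv\geq\int_{\R^2}\psi$ for all $\psi\geq0$ supported near $v(X)$. By \eqref{once}, this forces $v(X)\in\mathbb H$, and it prevents two distinct points from having the same image.
\end{proof}

The next proposition holds for every $H$.

\begin{proposition}\label{regular}
Let $u\in\A$ be an axisymmetric map which fills. If its section is injective with values in $\mathbb H$, then $u\in\A_{ncb}$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to cylinders.} The entries of $\cof Du$ and $\det Du$ are at most quadratic in $Dv$, with coefficients which are bounded away from the axis. Mollifying $v$, we get $\E_u(\phi,G)=0$ if $\phi$ vanishes near $O_z$.

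Fix a smooth function $\eta$ with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. If $\phi$ vanishes on $O_z$, then $|\phi|\leq Cr$ and the functions $\eta(r/\e)\phi$ have bounded gradients. By dominated convergence $\E_u(\phi,G)=0$ again. So $\E_u(\phi,G)$ depends on $\phi$ only through its restriction to $O_z$. By linearity we may take $\phi=\phi_1(r)\phi_2(z)$, with $\phi_1=1$ near $0$, supported inside a cylinder compactly contained in $\tO$.

For such $\phi$, the value $\E_u(\phi,G)$ is unchanged if $G$ is conjugated by a rotation about $O_z$. After averaging we may assume that $G$ commutes with these rotations. Its radial component then satisfies $|G_R|\leq CR$ on bounded sets. Hence the fields $\eta(R/\e)G$ and their divergences are locally bounded, uniformly in $\e$. Since $v_1>0$, dominated convergence allows us to assume that $G$ vanishes near $O_z$.

It now suffices to prove
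\begin{equation}\label{flux}
\int_{\p\mathcal Z}G(u)\cdot(\cof Du\,\nu)=\int_{\mathcal Z}(\dive G)(u)\det Du
\end{equation}
for almost every cylinder $\mathcal Z=\{r<\delta,\ a<z<b\}\Subset\tO$. Indeed, let $\kappa$ be a probability density supported just below $\supp\phi_2$. Integrating \eqref{flux} against $\phi_1'(\delta)\kappa(a)\phi_2'(b)$ gives $\E_u(\phi,G)=0$.

\emph{Step 2: a winding number.} For a.e.\ $a$ we have $\int_0^\delta(r|\p_rv|^2+v_1^2/r)(r,a)\,dr<\infty$. Then $\p_r(v_1^2)$ is integrable on this line, so $v_1(r,a)$ has a limit as $r\to0$, which must be $0$. The same holds for $b$.

Let $Q=(0,\delta)\times(a,b)$ and let $\gamma$ be the restriction of $v$ to $\p Q\cap D$, positively oriented. Both ends of $\gamma$ tend to the axis. We remove the two tails $r<\e$ and close the remaining curve by a segment. For each $R_0>0$, the winding number of this loop around the points of $\{R\geq R_0\}\setminus\gamma$ is independent of $\e$, for small $\e$. This defines a locally constant function $N_Q$ on $\mathbb H\setminus\gamma$, which we also view as a rotation invariant function on $\R^3$. For a.e.\ cylinder the loops are rectifiable. As $G$ vanishes near the axis, \eqref{line} and Green's formula give
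\begin{equation}\label{green}
\int_{\p\mathcal Z}G(u)\cdot(\cof Du\,\nu)=2\pi\int_\gamma R(G_R\,dZ-G_Z\,dR)=\int_{\R^3}N_Q\dive G .
\end{equation}

\emph{Step 3: computation of $N_Q$.} The set $v(D\setminus\overline Q)$ is connected and, by injectivity, disjoint from $\gamma$. So $N_Q$ has a constant value $N$ on it. The compact set $K=g(\overline\O\cup\overline{\mathcal Z})\subset\tO'$ contains $\gamma$, and $\tO'\setminus K\subset u(\tO\setminus\overline{\mathcal Z})$. Every component of $\R^3\setminus K$ meets $\tO'$ and stays connected when $O_z$ is removed. Hence $N_Q=N$ on $\R^3\setminus(K\cup O_z)$. Looking at distant points we find $N=0$.

Now let $X\in Q$, and choose $Q'=(0,\delta')\times(a,b)$ with $X\notin\overline{Q'}$. What precedes applies to $Q'$, so
\[
N_Q(v(X))=N_{Q'}(v(X))+\deg(v,Q\setminus\overline{Q'},v(X))=0+1,
\]
the degree being $1$ by \eqref{deg} and \eqref{once}. Thus $N_Q\circ u=\mathbf 1_{\mathcal Z}$ a.e., and $N_Q=0$ outside $\tO'$. Applying \eqref{fill} to $\psi=N_Q\dive G$ turns \eqref{green} into \eqref{flux}.
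\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(u_n)_n\subset\A_{ncb}^{axi}$ have bounded energy, with sections $v^n$, and let $(u,J)$ be given by Lemma \ref{limit}. The map $u$ is axisymmetric. We have $J=\det Du$, as in \cite[Proposition 3.2]{HR}. Indeed, $r\det Du_n$ is the Jacobian of the planar map $(\frac12(v_1^n)^2,v_2^n)$. These maps converge weakly in $W^{1,2}_{\rm loc}(D)$, so their Jacobians converge in the sense of distributions.

Hence $u\in\A$, $u$ fills and $E(u)\leq\liminf E(u_n)$. By Propositions \ref{inj} and \ref{regular}, $u\in\A_{ncb}^{axi}$. This proves the compactness and, as $g\in\A_{ncb}^{axi}$, the existence of a minimizer. Continuity and injectivity outside $O_z$ follow from those of the section.

If $(u_n)_n$ is minimizing, then $E(u_n)\to E(u)$. Both terms of $E$ are lower semicontinuous along the subsequence, so both converge. In particular $\|Du_n\|_2\to\|Du\|_2$, which gives the strong convergence.
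\end{proof}

\begin{proof}[Proof of Corollary \ref{incomp}]
The function $H(t)+e^{1/t}$ is convex and satisfies \eqref{propH} and \eqref{H2}. On the constrained set, its energy exceeds $E$ by at most a constant. By the previous proof, a minimizing sequence has a weak limit $u\in\A_{ncb}^{axi}$ with $\det Du_n\rightharpoonup\det Du$ in $L^1$. So $\det Du\in I$ a.e., and $u$ is a minimizer.
\end{proof}

\textbf{Remark}: The maps in the relaxed class $\mathcal B$ of \cite{BHMR1} are axisymmetric and fill. By Propositions \ref{inj} and \ref{regular}, under \eqref{H2} all of them satisfy \eqref{divid}. This proves the conjecture of \cite{BHMR2} for such $H$.

\section{Limits of homeomorphisms when the domain is not axisymmetric}\label{sechomeo}

We first recall some properties of the degree, see \cite[Remark 3.3]{CDL} and \cite[Section 2]{DHM}. To a smooth field $G$ we associate the $2$-form $\alpha=G_1\,dy_2\wedge dy_3+G_2\,dy_3\wedge dy_1+G_3\,dy_1\wedge dy_2$.

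Let $\Sigma$ be a spherical cap and let $f\in W^{1,2}\cap L^\infty(\Sigma,\R^3)$ have its trace in $W^{1,2}(\p\Sigma)$. Let $\ell(f)$ be the length of the loop $f|_{\p\Sigma}$ and let $\Gamma(f)$ be the cone joining this loop to its mean value. Gluing $f$ and $\Gamma(f)$ gives a bounded $W^{1,2}$ map of a sphere. Its degree $\Delta_f$ is an integer-valued $BV$ function on $\R^3$, and
\begin{equation}\label{cap}
\int_\Sigma f^*\alpha-\int_{\Gamma(f)}\alpha=\int_{\R^3}\Delta_f\dive G,\qquad
\|\Delta_f\|_1^{2/3}\leq\|\Delta_f\|_{3/2}\leq C\Big(\int_\Sigma|\nabla f|^2+\ell(f)^2\Big).
\end{equation}
If $f$ is continuous, $\Delta_f$ is the Brouwer degree outside $f(\overline\Sigma)\cup\Gamma(f)$. It is locally constant there and vanishes on the unbounded component.

\begin{proposition}\label{spheres}
Assume \eqref{H3}. Let $(u_n)_n\subset\mathcal H$ have bounded energy and converge to $(u,J)$ as in Lemma \ref{limit}. Let $S$ be the boundary of a ball $B\Subset\tO$. If $(u_n)_n$ is bounded in $W^{1,2}(S)$ and $u_n\to u$ a.e.\ on $S$, then $\int_Su_n^*\alpha\to\int_Su^*\alpha$.
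\end{proposition}

\begin{proof}
Let $e_n=1+|\nabla_Su_n|^2+|\nabla_Su|^2$. Passing to a subsequence, we have $e_n\rightharpoonup\mu$ and $u_n^*\alpha-u^*\alpha\rightharpoonup\sigma$ as measures on $S$, with $|\sigma|\leq C\mu$. It suffices to show that $\sigma=0$.

\emph{Step 1: $\sigma$ is atomic.} Fix $x_0\in S$ and let $\Sigma_t$ be the open cap of center $x_0$ and geodesic radius $t$. The number $m(\delta)=\mu(\overline\Sigma_{2\delta}\setminus\Sigma_\delta)$ is positive and tends to $0$ with $\delta$. By Fatou's lemma there are $t\in(\delta,2\delta)$ and a subsequence, depending on $\delta$, such that
\[
\mu(\p\Sigma_t)=0,\qquad\int_{\p\Sigma_t}e_n\leq\frac{2m(\delta)}{\delta},\qquad u_n\rightharpoonup u\text{ in }W^{1,2}(\p\Sigma_t).
\]
On this cap $\ell(u_n)^2+\ell(u)^2\leq Cm(\delta)$. Moreover $\int_{\Gamma(u_n)}\alpha\to\int_{\Gamma(u)}\alpha$, because the loops converge uniformly and the integrand is linear in their derivative. By \eqref{cap},
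\begin{equation}\label{defect}
\sigma(\Sigma_t)=\lim_n\int_{\R^3}(\Delta_{u_n}-\Delta_u)\dive G,\qquad|\sigma(\Sigma_t)|\leq C\mu(\overline\Sigma_{2\delta})^{3/2}.
\end{equation}
Since $\mu(\Sigma_\delta)\geq c\delta^2$, there are arbitrarily small $\delta$ with $\mu(\overline\Sigma_{2\delta})\leq8\mu(\overline\Sigma_\delta)$. For these, $|\sigma(\Sigma_t)|\leq C\mu(\Sigma_t)^{3/2}$. By the differentiation theorem, $d\sigma/d\mu=0$ at $\mu$-a.e.\ point which is not an atom of $\mu$.

\emph{Step 2: an atom produces a bubble which contains part of the body.} Suppose that $\sigma(\{x_0\})\neq0$. As $\delta\to0$ in \eqref{defect}, we have $\sigma(\Sigma_t)\to\sigma(\{x_0\})$ and $\|\Delta_u\|_1\to0$. A diagonal argument gives a subsequence, closed caps $S_n$ shrinking to $x_0$, a point $y_0$ and positive numbers $\e_n\to0$ with the following properties. The cone associated with $u_n|_{S_n}$ lies in $B(y_0,\e_n)$, and the associated degree $\Delta_n$ satisfies $\|\Delta_n\|_1\geq c$ and $\|\Delta_n\|_{3/2}\leq C$. By H\"older's inequality, $|\{\Delta_n\neq0\}|\geq c$.

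Let $K\subset\tO'$ be a smooth compact neighborhood of $g(\overline\O\cup\overline B)$. For large $n$ it contains $u_n(S_n)$ and the cone. Its complement has finitely many components, each of which meets $\tO'$. The function $\Delta_n$ is constant on each of them and vanishes on the unbounded one. Either $\Delta_n\neq0$ on one of these components, or $\{\Delta_n\neq0\}\subset K$. In both cases
\[
|\tO'\cap\{\Delta_n\neq0\}|\geq c,\qquad|\tO'\cap\{\Delta_n=0\}|\geq c .
\]
Also $|u_n(S_n)|=0$, by \eqref{fill} and injectivity. We set
\[
A_n:=\{x\in\tO\setminus S_n;\ |u_n(x)-y_0|>\e_n,\ \Delta_n(u_n(x))\neq0\}.
\]
By \eqref{fill}, the integrals of $\det Du_n$ over $A_n$ and over $\tO\setminus A_n$ are bounded from below. By equi-integrability, $|A_n|\geq c$ and $|\tO\setminus A_n|\geq c$.

\emph{Step 3: the boundary of this part collapses to $y_0$.} Let
\[
f_n:=\mathbf 1_{A_n}\,(|u_n-y_0|-2\e_n)_+ .
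\]
As $u_n$ is continuous and injective, $\mathbf 1_{A_n}$ is locally constant on $\{|u_n-y_0|>\e_n\}\setminus S_n$. Hence $f_n\in W^{1,2}(\tO\setminus S_n)$ and $|\nabla f_n|\leq|Du_n|$. A subsequence converges a.e., and weakly in $W^{1,2}_{\rm loc}(\tO\setminus\{x_0\})$, to a function $f$. Since points are removable, $f\in W^{1,2}(\tO)$.

The function $\rho=|u-y_0|$ is positive a.e., by \eqref{fill} and $J>0$. So $\mathbf 1_{A_n}\to f/\rho$ a.e. This means that $f=\mathbf 1_A\,\rho$ for a set $A$ with $0<|A|<|\tO|$. For small $t$, the function $\min\{(f-t/2)_+,t/2\}$ vanishes outside $A$ and equals $t/2$ on at least half of $A$. The Poincar\'e inequality in $W^{1,1}(\tO)$ gives
\[
\int_{\{t/2<\rho<t\}}|\nabla f|\geq ct .
\]
By \eqref{fill} we also have $\int_{\{\rho<t\}}J\leq\frac43\pi t^3$. This contradicts Lemma \ref{collapse} with $k=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homeo}]
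Let $(u_n)_n$ and $(u,J)$ be as above, and fix a center in $\tO$. For a.e.\ radius such that $B\Subset\tO$, testing \eqref{divid} with radial functions gives $\int_{\p B}u_n^*\alpha=\int_B(\dive G)(u_n)\det Du_n$ for all $n$. By Fatou's lemma, for a.e.\ radius Proposition \ref{spheres} applies to a subsequence. Therefore
\[
\int_{\p B}G(u)\cdot(\cof Du\,\nu)=\int_B(\dive G)(u)\,J .
\]
Integrating in the radius, we see that the two sides of
\begin{equation}\label{divJ}
\Dive\big[(\cof Du)^TG(u)\big]=(\dive G)(u)\,J
\end{equation}
have the same convolution with every radial mollifier. So \eqref{divJ} holds in $\mathcal D'(\tO)$. For $G(y)=y/3$ it says that the distributional determinant $\Det Du$ equals $J$. De Lellis--Ghiraldin \cite{DLG} proved that if $u\in W^{1,2}\cap L^\infty(\tO,\R^3)$ and $\Det Du$ is a Radon measure, then its absolutely continuous part is $\det Du$. Hence $J=\det Du$. By Lemma \ref{limit} and \eqref{divJ}, $u\in\A_{ncb}$.

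The set $\overline{\mathcal H}$ is bounded, hence compact and metrizable for the weak topology. By what we have just proved and a diagonal argument, $u\mapsto\int\phi\det Du$ is continuous on it for every $\phi\in L^\infty$. So $E$ is lower semicontinuous on $\overline{\mathcal H}$ and attains its minimum there.
\end{proof}

\section{Optimality of the conditions on $H$}

In this section we prove Theorem \ref{sharp}. We construct axisymmetric maps $u_n$ of $\R^3$ which are the identity outside a fixed ball. The required sequence is then $g(x_0+hu_n((x-x_0)/h))$, with $x_0\in\O$ and $h$ small. In case i) we take $x_0\in O_z$.

The constructions use the profile $P$ of Lemma \ref{collapse} ii). Note that $P(t)^2\leq Ct$ by the Cauchy--Schwarz inequality. Below, the constants $C$ are independent of $n$, and the constants $c$ are \emph{also independent of $P$}. We may therefore choose $P$ for the final value of $c$, including the factor $\min\det Dg$. By convexity,
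\begin{equation}\label{convex}
H(J)\leq H(cj)+H(C)\quad\text{whenever }cj\leq J\leq C .
\end{equation}

We use the variable $s=r^2$ and describe an axisymmetric map by the planar map $(s,z)\mapsto(v_1^2,v_2)$. The two have the same Jacobian. The divergence identities will be checked with the following special case of \cite[Lemma 2.1]{K}.

\begin{lemma}\label{inverse}
Let $u\in\A$ restrict to a locally bi-Lipschitz homeomorphism between open subsets of full measure of $\tO$ and $\tO'$, with inverse $w$. Then the pointwise gradient of $w$ is integrable, and $u\in\A_{ncb}$ if and only if $w\in W^{1,1}(\tO')$.
\end{lemma}

\begin{proof}
A change of variables gives $\int|\nabla w|=\int|\cof Du|$ and
\[
\E_u(\phi,G)=\int_{\tO'}G\cdot\nabla(\phi\circ w)+(\phi\circ w)\dive G .
\]
The function $\phi\circ w$ has compact support, so this vanishes if $w\in W^{1,1}$. For the converse take $\phi=x_i$ near $\overline\O$.
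\end{proof}

Both examples use a map which collapses a disc to a point. Let $d=\max\{|z|,s-1\}$ and $\mathcal C_t=\{d\leq t\}$, so that $\mathcal C_0$ is the horizontal unit disc. On $\mathcal C_1\setminus\mathcal C_0$ we set
\[
\omega=\sqrt{1-m^2}\,e_r+m\,e_z,\qquad
m=\begin{cases}\pm\big(1-\frac{s}{1+2d}\big)&\text{if }\pm z=d,\\[2pt] \frac{z}{1+2d}&\text{if }s=1+d.\end{cases}
\]
In the first case $1-m^2=r^2(1+|m|)/(1+2d)$, and in the second $|m|\leq1/3$. It follows that $(d,\omega)$ is a homeomorphism of $\mathcal C_1\setminus\mathcal C_0$ onto $(0,1]\times\mathbb S^2$ with bounded gradient, and that its inverse $b$ extends to a Lipschitz map on $[0,1]\times\mathbb S^2$. The Jacobian of $b$ is $(1+2d)/2$. We define
\begin{equation}\label{Pi}
\Pi_P=P(d)\,\omega\ \text{ in }\mathcal C_1,\qquad\text{so that}\quad\det D\Pi_P=\frac{2P(d)^2P'(d)}{1+2d}.
\end{equation}
On $\p\mathcal C_1$ this is a bi-Lipschitz map onto a sphere, increasing in the polar angle. Interpolating first the radius and then the polar angle, we extend it to an axisymmetric bi-Lipschitz map between the exteriors, equal to the identity outside a ball.

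\begin{proof}[Proof of Theorem \ref{sharp} ii)]
Here $k=3$ and $j=P^2P'$. We nearly collapse the wall of a cylinder to a point. The material can then slide along this wall while the middle of the cylinder shrinks to the axis. Let $\e=n^{-4}$.

\emph{Step 1: the wall.} Let $\Lambda$ be the $1$-homogeneous extension of $\omega|_{\p\mathcal C_1}$. It is a bi-Lipschitz map of $\mathcal C_1$ onto the unit ball. We set
\[
\Pi^\e=P(\e)\,\Lambda\big(b(d/\e,\omega)\big)\text{ in }\mathcal C_\e,\qquad\Pi^\e=\Pi_P\text{ elsewhere}.
\]
The map $b(d/\e,\omega)$ extends by the identity to $\mathcal C_0$, so $\Pi^\e$ is a bi-Lipschitz homeomorphism of $\R^3$. Let $P_\e=\max\{P,P(\e)\}$. Let $p_\e$ and $j_\e$ be obtained from $P'$ and $j$ by replacing their values on $(0,\e)$ with their means, which are $P(\e)/\e$ and $P(\e)^3/(3\e)$. In the coordinates $(d,\omega)$ of $\mathcal C_1$,
\[
|\p_d\Pi^\e|\leq Cp_\e(d),\quad|\Pi^\e|+|\nabla_\omega\Pi^\e|\leq CP_\e(d),\quad cj_\e(d)\leq\det D\Pi^\e\leq Cj_\e(d).
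\]
By Jensen's inequality, $\int_0^1p_\e^2+H(cj_\e)\leq C$.

In the $(s,z)$ half-plane let $\mathcal Q=[0,2]\times[-2,2]$ and $L=\{1\}\times[-2,2]$. Take a smooth simple arc which leaves $(0,-3)$ horizontally, turns upwards, ends at $(1,3)$ and meets $\mathcal Q$ exactly in $L$. By isotopy extension there is an axisymmetric diffeomorphism $U$, equal to the identity outside a ball, which maps this arc onto $\mathcal C_0$ and equals $((z+4)/8,1-s)$ near $L$. Thus $d\circ U=|1-s|$ near $L$. In $\mathcal Q$ the map $W=\Pi^\e\circ U$ satisfies
\begin{equation}\label{W}
|DW|\leq Cq(s),\qquad|W|+|\p_zW|\leq CP_\e(|1-s|),
\end{equation}
where $q(s)=1+p_\e(|1-s|)$ is bounded in $L^2(0,2)$.

\emph{Step 2: the sliding.} On $[-2,2]$ let $\ell_n(z)=\max\{|z|-1,1/n\}$ and $\zeta_n(z)=a_n\int_0^z\ell_n^2$, where $a_n\in[1,6]$ is chosen so that $\zeta_n(2)=2$. Let $\vartheta(\sigma)=(1-(1-\sigma)/\e)_+$. We define $\chi_n=(\sigma,\tau)$ in $\mathcal Q$ by
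\begin{align*}
\sigma&=s/\ell_n^2,&\tau&=\zeta_n+\vartheta(\sigma)(z-\zeta_n)&&\text{if }s\leq\ell_n^2,\\
\sigma&=1+\frac{s-\ell_n^2}{2-\ell_n^2},&\tau&=z&&\text{if }s\geq\ell_n^2,
\end{align*}
and by the identity outside $\mathcal Q$. This is a bi-Lipschitz homeomorphism of $\R^3$, and so is $u_n:=W\circ\chi_n$.

The Jacobian of $\chi_n$ is $(1-\vartheta)a_n+\vartheta/\ell_n^2$ in the first region and $1/(2-\ell_n^2)$ in the second. It is at least $1/2$, and it is at most $6$ except where $\vartheta>0$. There it is at most $6+n^2$, while $\det DW\leq CP(\e)^3/\e\leq Cn^{-2}$ at the image point. Hence $\det Du_n\leq C$. Moreover $\det Du_n\geq cj_\e(d\circ U\circ\chi_n)$ where $U\circ\chi_n\in\mathcal C_1$, and $\det Du_n\geq1/C$ elsewhere. By \eqref{convex} and a change of variables, the second term of the energy is bounded.

The Dirichlet term is clearly bounded outside $\mathcal Q$. In $\mathcal Q$ we bound it on each horizontal slice. For $s\leq\ell_n^2$ we have $u_n(x',z)=\tilde W(x'/\ell_n,z)$, where
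\[
\tilde W(\xi,z)=W\big(\xi,\zeta_n+\vartheta(|\xi|^2)(z-\zeta_n)\big).
\]
Where $\vartheta'\neq0$, \eqref{W} gives $|\vartheta'||\p_zW|\leq CP(\e)/\e\leq Cq$. Thus $|D\tilde W|\leq Cq(|\xi|^2)$ and $|Du_n|\leq Cq(\sigma)/\ell_n$, which suffices since $ds=\ell_n^2\,d\sigma$. For $s\geq\ell_n^2$, the section $v$ of $u_n$ satisfies $|Dv|\leq Cq(\sigma)$, and $ds\leq2\,d\sigma$. Finally $v_1^2\leq CP_\e(\sigma-1)^2\leq C(s+\e)$, so that
\[
\int_{\ell_n^2}^2\frac{v_1^2}{s}\,ds\leq C+C\e\log(2n^2)\leq C .
\]

\emph{Step 3: the limit.} We have $u_n\to u=\Pi_P\circ U\circ\chi$ a.e., where $\chi$ is given by the formulas above with $\ell=(|z|-1)_+$ and $\vartheta=0$. The map $\chi$ sends the two cones $\{s<\ell^2,\ 1<\pm z<2\}$ onto the two cylinders $\{s<1,\ 0<\pm z<2\}$. Hence the third component of $u^{-1}$ jumps from $-1$ to $1$ across the locally Lipschitz surface $\Pi_P\circ U(\{s<1,z=0\})$. By Lemma \ref{inverse} the limit is not in $\A_{ncb}$.
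\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} i)]
Here $k=2$ and $j=PP'$. We set $u_n=\Theta\circ V_n\circ X$. The map $X$ opens two points of the axis into the two bases of a cylinder. The map $V_n$ cuts this cylinder into three coaxial layers and stacks them in a different order. The map $\Theta$ closes the cuts by collapsing the lateral wall to a circle.

\emph{Step 1: the map $X$.} Consider \eqref{Pi} with $t^{1/3}$ in place of $P(t)$. Its Jacobian lies between two positive constants. In the unit ball its inverse is $b(|x|^3,x/|x|)$. The gradient of this inverse is at most $C/|x|$, and its third component is $\pm|x|^3$ wherever the image lies in $\{s<1\}$.

After conjugation by a vertical dilation, this inverse is the identity outside a compact subset of $\{|z|<1/2\}$. Let $X$ be equal to it for $z\leq1/2$, and to its conjugate by the translation $e_z$ for $z\geq1/2$. Then $X$ is a locally bi-Lipschitz homeomorphism of $\R^3\setminus\{0,e_z\}$ onto the complement of the discs $\mathcal C_0$ and $\mathcal C_0+e_z$. Its inverse extends continuously to these discs, with the values $0$ and $e_z$. Let $\delta(z)=\min\{|z|,|1-z|\}$. At the point whose image is $(s,z)$ we have
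\begin{equation}\label{X}
\begin{gathered}
c\leq\det DX\leq C,\qquad|DX|\leq C(1+\delta(z)^{-1/3}),\\
|\nabla X_3|\leq C\delta(z)^{2/3}\quad\text{if }(s,z)\in(0,1)^2 .
\end{gathered}
\end{equation}

\emph{Step 2: the map $\Theta$.} In the $(s,z)$ plane let $y_0=(1,\frac12)$, and let $\varrho$ be the distance to $L=\{1\}\times[0,1]$ in the maximum norm. Let $\beta(t,\cdot):\R/\mathbb Z\to\{\varrho=t\}$ be the counterclockwise parametrization with constant speed $2+8t$ which starts at $(1+t,\frac12)$. We set
\[
\Theta(\beta(t,\varphi))=y_0+\frac{P(t)}{P(1/2)}\big(\beta(\tfrac12,\varphi)-y_0\big)\quad\text{for }0\leq t\leq\tfrac12,
\]
and we let $\Theta$ be the identity elsewhere. It is continuous, it sends $L$ to $y_0$, and it is a locally bi-Lipschitz homeomorphism between their complements. As $P$ is concave and $P(1/2)\leq1$,
\begin{equation}\label{Theta}
cj(\varrho)\leq\det D\Theta\leq C,\qquad|D\Theta|\leq CP'(\varrho)\leq CP'(|1-s|)\qquad\text{in }\{\varrho<\tfrac12\}.
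\end{equation}

\emph{Step 3: the map $V_n$.} We first define a map $T=(T_1,T_2)$ of $[0,1]^2$ which makes a U-turn. On $[0,\frac12]\times[0,1]$ it is the piecewise affine homeomorphism onto $[0,1]\times[\frac12,1]$ which sends
\[
(0,0),\ (\tfrac14,0),\ (\tfrac12,0),\ (\tfrac12,1),\ (0,1)\quad\text{to}\quad(1,1),\ (0,1),\ (0,\tfrac12),\ (\tfrac12,\tfrac12),\ (1,\tfrac12),
\]
sends center to center, and is affine on the five resulting triangles. We extend it by $T(1-t,z)=(T_1,1-T_2)(t,z)$. Then
\[
c\leq\det DT\leq C,\qquad T(0,z)=(1,1-z/2),\qquad T(1,z)=(1,z/2).
\]
The edge $z=0$ is sent onto the top, left and bottom sides of the square. The edge $z=1$ is folded onto the slit $[\frac12,1]\times\{\frac12\}$. Since $T$ is bi-Lipschitz on each half, $T_1\geq cz$ and $1-T_1\geq c\min\{t,1-t\}$. Each $T_1(\cdot,z)$ has a bounded number of affine pieces, so
\begin{equation}\label{T}
\int_0^1\frac{|\p_tT_1|^2}{T_1}\,dt\leq C\int_0^1|\p_t\log T_1|\,dt\leq C\log\frac2z .
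\end{equation}

Let $\lambda=1/n\leq1/8$ and $a(\sigma)=\lambda^2/(2\sigma^2)$. We let $V_n$ be the identity outside the square $[0,1]^2$. Inside, we define $V_n=(\sigma,\tau)$ on five zones:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
&s&\sigma&2\tau\\\hline
1&(0,\lambda^2)&s/\lambda^2&2-2\lambda^2(1-z)\\
2&(\lambda^2,\lambda)&\lambda^2/s&1-a(\sigma)z\\
3&(\lambda,2\lambda)&\lambda T_1(s/\lambda-1,z)&T_2(s/\lambda-1,z)\\
4&(2\lambda,\frac12)&\lambda+(1-\lambda)\frac{s-2\lambda}{1/2-2\lambda}&(1-a(\sigma))z\\
5&(\frac12,1)&T_1(2s-1,z)&1+(1-2\lambda^2)T_2(2s-1,z)
\end{array}
\]
Since $a(\lambda)=1/2$, the formulas agree at $s=\lambda$ and $s=2\lambda$. Zones 2--4 together are mapped homeomorphically onto $(0,1)\times(0,\frac12)$ minus a slit. Zone 5 is mapped onto $(0,1)\times(\frac12,1-\lambda^2)$ minus a slit, and zone 1 onto $(0,1)\times(1-\lambda^2,1)$. The five Jacobians are
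\[
1,\quad\tfrac14,\quad\tfrac12\det DT,\quad\tfrac12(1-a)\p_s\sigma,\quad(1-2\lambda^2)\det DT,
\]
so $c\leq\det DV_n\leq C$. On the cuts $s=\lambda^2$, $s=\frac12$ and $s=1$, both traces of $V_n$ lie in $L$. Hence $W_n:=\Theta\circ V_n$ is continuous outside the two discs.

\emph{Step 4: the energy is bounded.} The map $V_n\circ X$ is one-to-one a.e., with Jacobian between $c$ and $C$. By \eqref{Theta}, \eqref{convex} and a change of variables, the second term of the energy is bounded.

We now use \eqref{scoord}. The quantity $|\nabla'V_n|^2$ equals $2/\lambda^2$ in zone 1 and is at most $2\lambda^2/s^2+s^3/\lambda^4$ in zone 2. In zone 4 we have $s/2\leq\sigma\leq4s$, so it is at most $C+C\lambda^4/s^5$. In zones 3 and 5 we use \eqref{T} and $T_1\geq cz$. Altogether, for $0<z<1$,
\begin{equation}\label{slices}
\int_0^1|\nabla'V_n|^2ds\leq C\log\frac2z,\qquad\int_0^1|\p_zV_n|^2ds\leq\frac Cz .
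\end{equation}
We have $W_n=V_n$ where $\sigma\leq\frac12$. Where $\sigma>\frac12$ we have $|DW_n|\leq CP'(1-\sigma)|DV_n|$, and on this set:
\begin{itemize}
\item[*] in zones 1 and 2, $|DV_n|^2\leq C/\lambda^2$ and $ds\leq4\lambda^2|d\sigma|$;
\item[*] in zone 4, $|DV_n|\leq C$ and $ds\leq d\sigma$;
\item[*] in zone 5, $|DV_n|\leq C$ and $1-\sigma\geq c\min\{s-\frac12,1-s\}$.
\end{itemize}
Zone 3 does not meet this set. Since $P'$ is nonincreasing and square integrable, \eqref{slices} also holds for $W_n$. Outside the square $W_n=\Theta$, whose slices have locally bounded Dirichlet integral by \eqref{Theta}. So $W_n\in W^{1,2}_{\rm loc}$ outside the two discs. By \eqref{X}, on a fixed large ball,
\[
\int|Du_n|^2\leq C+C\int_0^1\Big(\delta(z)^{-2/3}\log\frac2z+\frac{\delta(z)^{4/3}}{z}\Big)dz\leq C .
\]
The points $0$ and $e_z$ are removable, so $(u_n)_n$ is bounded in $W^{1,2}$ of this ball.

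\emph{Step 5: $u_n$ satisfies the divergence identities.} Away from $L$ and the axis, $V_n^{-1}$ can be discontinuous only along six curves. Along the segments $\tau=0$, $\tau=\frac12$ and $\tau=1-\lambda^2$, both of its traces lie in the disc $z=0$. Along the segment $\tau=1$ and the two slits, both lie in the disc $z=1$. As $X^{-1}$ is constant on each disc, the inverse $w_n=X^{-1}\circ V_n^{-1}\circ\Theta^{-1}$ is continuous outside the axis and the circle generated by $y_0$.

The map $w_n$ is locally Lipschitz outside a closed set of $\sigma$-finite area, and its pointwise gradient is integrable. Almost every line parallel to a coordinate axis misses $O_z$ and the circle, and meets that closed set in a countable set. So $w_n$ is absolutely continuous on almost every such line. Hence $w_n\in W^{1,1}_{\rm loc}$ and Lemma \ref{inverse} applies.

\emph{Step 6: the limit.} We have $u_n\to u=\Theta\circ V\circ X$ a.e. In the square, $V=(2s,z/2)$ for $s<\frac12$, and $V$ is given by zone 5 with $\lambda=0$ for $s>\frac12$. Along $\tau=\frac12$, the lower trace of $V^{-1}$ now lies in the disc $z=1$, while the upper trace lies in the disc $z=0$. Thus $u^{-1}$ jumps from $e_z$ to $0$ across the surface generated by $\Theta((0,1)\times\{\frac12\})$. By Lemma \ref{inverse} the limit is not in $\A_{ncb}$.
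\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Let $u=v_1e_r+v_2e_z$. Then $Du$ acts as $Dv$ on the plane spanned by $e_r$ and $e_z$, and as multiplication by $v_1/r$ on $e_\theta$, see \cite[Appendix]{HR}. Consequently
\begin{equation}\label{cyl}
|Du|^2=|Dv|^2+\frac{v_1^2}{r^2},\qquad\det Du=\frac{v_1}{r}\det Dv .
\end{equation}
The matrix $\cof Du$ acts as $\frac{v_1}{r}\cof Dv$ on that plane and as $\det Dv$ on $e_\theta$. If $G$ commutes with the rotations about $O_z$ and the cylinder $\mathcal Z$ is generated by the rectangle $Q$, it follows that
\begin{equation}\label{line}
\int_{\p\mathcal Z}G(u)\cdot(\cof Du\,\nu)=2\pi\int_{\p Q\cap D}v_1\big(G_R(v)\,dv_2-G_Z(v)\,dv_1\big).
\end{equation}
For such fields $R\dive G=\p_R(RG_R)+\p_Z(RG_Z)$.

In the variables $s=r^2$ and $(\sigma,\tau)=(v_1^2,v_2)$, the volume element is $\pi\,ds\,dz$ and $\det Du=\p_s\sigma\,\p_z\tau-\p_z\sigma\,\p_s\tau$. If $\nabla'$ denotes the gradient in the two horizontal variables, then
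\begin{equation}\label{scoord}
|\nabla'u|^2=\frac{s(\p_s\sigma)^2}{\sigma}+\frac\sigma s+4s(\p_s\tau)^2,\qquad|\p_zu|^2=\frac{(\p_z\sigma)^2}{4\sigma}+(\p_z\tau)^2 .
\end{equation}

\end{document}
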